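\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Brownian Bridges on Random Intervals: A Short Proof]{A Short Proof of the Markov Property of Brownian Bridges on Random Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian bridge whose length is an independent random time serves as a model for the information on a default. Bedini, Buckdahn and Engelbert proved that this process is Markov with respect to the usual augmentation of its natural filtration. We give a short proof which requires neither the Bayes formula nor any limit of conditional distributions. It rests on the fact that, before the default, the past of the process given its future is a Brownian bridge leading to the present position. The Bayes estimates and the semimartingale decomposition are then recovered in a few lines each.
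\end{abstract}

\maketitle

\section{Introduction}
\noindent A model of credit risk has to specify what the market knows about the default of a firm before it takes place. Bedini, Buckdahn and Engelbert \cite{BBE} proposed to generate this knowledge by a Brownian bridge whose length is the default time itself. Given a strictly positive random variable $\tau$ and an independent Brownian motion $W$, they call
\begin{equation}\label{eq:beta}
\beta_t:=W_t-\frac{t}{\tau\vee t}\,W_{\tau\vee t},\quad t\geq0,
\end{equation}
the \textit{information process}. Their central result \cite[Theorem 6.1]{BBE} states that, whatever the law of $\tau$, the process $\beta$ is Markov with respect to the usual augmentation $\mathbb{F}^\beta$ of its natural filtration. Our purpose is to give a short and self-contained proof of this theorem.

The proof in \cite{BBE} looks forward in time. After establishing the Markov property in the natural filtration, it computes the a posteriori law of $\tau$ and from it the transition kernels. It then shows that these kernels converge along the path as $t_n\downarrow t$. The time $t=0$ needs further estimates under the condition $\tau>\varepsilon$, and a truncation to remove that condition. The right-continuity of the completed natural filtration is obtained last, as a corollary. The same order is kept in the extensions to Gaussian, gamma and L\'evy bridges by Erraoui, Hilbert and Louriki \cite{EL,EHLg,EHL}. The passage to the limit in the kernels is also used in the recent paper \cite[Appendix B.2]{L}, for a Brownian motion stopped at a last passage time.

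We look backward instead. On $\{t<\tau\}$, the law of the past of $\beta$ given its future does not involve $\tau$, and it is the same as for Brownian motion. This gives the Markov property in the natural filtration. It also shows that events which are negligible for $W$ are negligible for $\beta$ before the default, and this is enough to carry the right-continuity of the filtration over from $W$ to $\beta$.

The ingredients are classical. The independence of a Brownian bridge from the future of the underlying motion is the starting point of Jeulin and Yor \cite{JY}, and a finite-dimensional form of it appears in the proof of \cite[Theorem 3.1]{BBE}. For the time-symmetric view of the Markov property see \cite{LRZ}. The local absolute continuity of bridges is treated in general in \cite{FPY}, and is used in \cite{EL} to study the predictability of $\tau$. Lemma \ref{lem:Bl} below is the Brownian case of a theorem of Blumenthal \cite{Bl}, and we include its short proof. Our contribution is to combine these facts so that the analysis of the a posteriori law becomes unnecessary.

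Section 2 fixes the notation and recalls the facts on Brownian motion that we need. Section 3 describes the past of $\beta$ given its future, and Section 4 proves the theorem. Sections 5 and 6 are not needed for that proof. They derive the other principal results of \cite{BBE}, the Bayes estimates and the semimartingale decomposition. No result of \cite{BBE} is used anywhere.

\section{Preliminaries}
\noindent Let $(\Omega,\cF,\Pb)$ be a complete probability space, $\mathcal{N}_P$ the family of its null sets, and $W$ a standard Brownian motion with continuous paths. On the space $C$ of continuous functions $w:\mathbb{R}_+\to\mathbb{R}$ we put
\[
\cC_t:=\sigma(w(s),\,s\leq t),\qquad \cC_{t+}:=\bigcap_{u>t}\cC_u .
\]
We shall use the \textit{substitution rule}: if $X$ is $\mathcal{G}$-measurable, $V$ is independent of $\mathcal{G}$ and $h\geq0$ is measurable, then $\E[h(X,V)|\mathcal{G}]=\E[h(x,V)]_{x=X}$, $\Pb$-a.s.

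For $r>0$, the \textit{Brownian bridge of length $r$} is the centered Gaussian process
\[
\beta^r_s:=W_s-\frac{s}{r\vee s}\,W_{r\vee s},\quad s\geq0 .
\]
It vanishes for $s\geq r$ and is continuous in $(r,s)$, hence jointly measurable. For $0<s<r$ the variable $\beta^r_s$ has variance $s(r-s)/r>0$, and so it has a density.

\begin{lem}\label{lem:Bl}
For every $t\geq0$ and $A\in\cC_{t+}$ there is a set $A'\in\cC_t$ with $\Pb(W\in A\triangle A')=0$.
\end{lem}
\begin{proof}
The $\sigma$-algebra $\mathcal{H}:=W^{-1}(\cC_{t+})$ is independent of $(W_{u+s}-W_u)_{s\geq0}$ for every $u>t$. By the continuity of the paths, it is independent of $V:=(W_{t+s}-W_t)_{s\geq0}$. As $W=W_{\cdot\wedge t}+V_{(\cdot-t)^+}$, the substitution rule gives
\[
\I_A(W)=\Pb(W\in A|\mathcal{H})=f(W),\quad\Pb\text{-a.s.},
\]
where $f(w):=\Pb\big(w(\cdot\wedge t)+V_{(\cdot-t)^+}\in A\big)$ is $\cC_t$-measurable. Take $A':=\{f=1\}$.
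\end{proof}

\section{The Information Process and Its Past}
\noindent From now on $\tau:\Omega\to(0,+\infty)$ is a random variable independent of $W$, with an arbitrary distribution function $F$.

\begin{defn}
The \textit{information process} is the process $\beta:=\beta^\tau$, given by \eqref{eq:beta}. For $t\geq0$ we set
\begin{gather*}
\cF^P_t:=\sigma(\beta_s,\,s\leq t)\vee\mathcal{N}_P,\qquad
\cF^\beta_t:=\bigcap_{u>t}\cF^P_u,\\
\cT_t:=\sigma(\tau)\vee\sigma(W_v,\,v\geq t).
\end{gather*}
\end{defn}

Thus $\mathbb{F}^P=(\cF^P_t)$ is the completed natural filtration and $\mathbb{F}^\beta=(\cF^\beta_t)$ is the usual augmentation. Up to null sets, the events of $\cF^P_t$ are the events $\{\beta\in A\}$ with $A\in\cC_t$. By \eqref{eq:beta}, $\beta_v$ is $\cT_t$-measurable for $v\geq t$. By independence,
\begin{equation}\label{eq:mix}
\E[h(\tau,\beta)]=\int_{(0,+\infty)}\E[h(r,\beta^r)]\,dF(r)
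\end{equation}
whenever $h$ is measurable and $h(\tau,\beta)$ is nonnegative or integrable.

The next proposition is the key step. Its point is that one and the same function $a$ serves for $W$ and for $\beta$.

\begin{prop}\label{prop:back}
For $t>0$ and $A\in\cC_t$ there is a Borel function $a:\mathbb{R}\to[0,1]$ such that, $\Pb$-a.s.,
\[
\Pb(W\in A|\cT_t)=a(W_t),\qquad
\Pb(\beta\in A|\cT_t)=a(\beta_t)\ \text{ on }\{t<\tau\}.
\]
\end{prop}
\begin{proof}
For $s\leq t\leq v$ we have $\E[\beta^t_sW_v]=s-\frac st\,t=0$. Hence the Gaussian process $\beta^t$ is independent of $(W_v)_{v\geq t}$ and, since $\tau$ is independent of $W$, of $\cT_t$. Moreover, for $s\leq t$,
\[
W_s=\beta^t_s+\frac st\,W_t,\qquad
\beta_s=\beta^t_s+\frac st\,\beta_t\ \text{ on }\{t<\tau\}.
\]
The second identity is the first with $sW_\tau/\tau$ subtracted from both sides. Since $W_t$, $\beta_t$ and $\{t<\tau\}$ are $\cT_t$-measurable, the substitution rule yields both assertions with $a(x):=\Pb\big((\beta^t_s+sx/t)_{s\geq0}\in A\big)$.
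\end{proof}

\begin{cor}\label{cor:null}
Let $t>0$. If $A\in\cC_t$ and $\Pb(W\in A)=0$, then $\Pb(\beta\in A,\,t<\tau)=0$. In particular,
\begin{equation}\label{eq:zero}
\{\tau\leq t\}=\{\beta_t=0\},\quad\Pb\text{-a.s.},
\end{equation}
and $\tau$ is an $\mathbb{F}^P$-stopping time.
\end{cor}
\begin{proof}
Since $\E[a(W_t)]=0$, the function $a$ vanishes Lebesgue-a.e. As $\beta^r_t$ has a density for $r>t$, we get
\[
\Pb(\beta\in A,\,t<\tau)=\E\big[a(\beta_t)\I_{\{t<\tau\}}\big]=\int_{(t,+\infty)}\E[a(\beta^r_t)]\,dF(r)=0 .
\]
For \eqref{eq:zero}, take $A=\{w:w(t)=0\}$ and recall that $\beta_t=0$ on $\{\tau\leq t\}$.
\end{proof}

\section{Markov Property}
\noindent We can now prove the main result. It contains Theorem 6.1 of \cite{BBE}, together with Corollary 6.1 and Theorem 3.1 of that paper.

\begin{thm}\label{thm:main}
The filtrations $\mathbb{F}^P$ and $\mathbb{F}^\beta$ coincide, and $\beta$ is an $\mathbb{F}^\beta$-Markov process: for $0\leq t<u$ and every Borel function $g$ such that $g(\beta_u)$ is integrable,
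\[
\E\big[g(\beta_u)|\cF^\beta_t\big]=\E[g(\beta_u)|\beta_t],\quad\Pb\text{-a.s.}
\]
More generally, $\E[Y|\cF^\beta_t]=\E[Y|\beta_t]$, $\Pb$-a.s., for every integrable $\cT_t$-measurable $Y$ which is constant on $\{\tau\leq t\}$.
\end{thm}
\begin{proof}
We first show that $\cF^\beta_t=\cF^P_t$ for all $t\geq0$. Let $\Gamma\in\cF^\beta_t$, and choose $A_n\in\cC_{t+1/n}$ with $\Gamma=\{\beta\in A_n\}$, $\Pb$-a.s. Then $A:=\limsup_nA_n$ belongs to $\cC_{t+}$ and $\Gamma=\{\beta\in A\}$, $\Pb$-a.s. Let $A'\in\cC_t$ be given by Lemma \ref{lem:Bl}. Corollary \ref{cor:null}, applied at time $t+1/n$, shows that
\[
\Pb(\beta\in A\triangle A',\ t+1/n<\tau)=0\quad\text{for all }n .
\]
Hence $A$ may be replaced by $A'$ on $\{t<\tau\}$. On $\{\tau\leq t\}$ we have $\beta=\beta_{\cdot\wedge t}$. Therefore
\[
\Gamma=\{\beta\in A',\ t<\tau\}\cup\{\beta_{\cdot\wedge t}\in A,\ \tau\leq t\},\quad\Pb\text{-a.s.},
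\]
and this event belongs to $\cF^P_t$ because $\tau$ is an $\mathbb{F}^P$-stopping time.

It remains to show that $\E[Y|\cF^P_t]=\E[Y|\beta_t]$; the choice $Y=g(\beta_u)$ then gives the Markov property. For $t=0$ both sides equal $\E[Y]$. For $t>0$, the variable $D:=Y-\E[Y|\beta_t]$ is $\cT_t$-measurable, and by \eqref{eq:zero} it vanishes $\Pb$-a.s. on $\{\tau\leq t\}$. So, for every $A\in\cC_t$, Proposition \ref{prop:back} gives
\[
\E[D\,\I_A(\beta)]=\E\big[D\,\Pb(\beta\in A|\cT_t)\big]=\E[D\,a(\beta_t)]=0 .
\]
Thus $\E[D|\cF^P_t]=0$, as required.
\end{proof}

\begin{rem}
Passing to the limit in the a posteriori law requires a bound on the bridge densities as the length $r$ ranges over $(t,+\infty)$, and this is what makes $t=0$ delicate in \cite{BBE}. Above, the mixture over $r$ enters the proof of right-continuity only through null sets, for which no bound is needed.
\end{rem}

\section{Bayes Estimates of the Default Time}
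\noindent By Theorem \ref{thm:main}, the estimates of \cite[Sections 4 and 5]{BBE} reduce to a computation with the joint law of $(\tau,\beta_t,\beta_u)$. For $v\leq s$ we have $\E[\beta^r_v\beta^r_s]=v(r-s)^+/r$. Consequently, for $t<r$ and $t\leq u$,
\begin{equation}\label{eq:reg}
\beta^r_u=\frac{(r-u)^+}{r-t}\,\beta^r_t+\eta^r_{t,u},
\end{equation}
where $\eta^r_{t,u}$ is centered Gaussian with variance $(r-u)^+(u-t)/(r-t)$. It is uncorrelated with $(\beta^r_v)_{v\leq t}$, hence independent of it. For $0<t<r$, let $\varphi_t(r,\cdot)$ be the centered Gaussian density with variance $t(r-t)/r$, and put
\[
m_t(x):=\int_{(t,+\infty)}\varphi_t(r,x)\,dF(r),\qquad
\phi_t(r,x):=\frac{\varphi_t(r,x)}{m_t(x)},
\]
with $\phi_t(r,x):=0$ if $m_t(x)\in\{0,+\infty\}$.

\begin{thm}\label{thm:bayes}
Let $0<t\leq u$ and let $g$ be a Borel function such that $g(\tau,\beta_u)$ is integrable. Then, $\Pb$-a.s.,
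\[
\E\big[g(\tau,\beta_u)|\cF^\beta_t\big]=g(\tau,0)\,\I_{\{\tau\leq t\}}+\int_{(t,+\infty)}G(r,\beta_t)\,\phi_t(r,\beta_t)\,dF(r)\,\I_{\{t<\tau\}},
\]
where $G(r,x):=\E\big[g\big(r,\tfrac{(r-u)^+}{r-t}\,x+\eta^r_{t,u}\big)\big]$.
\end{thm}
\begin{proof}
We may assume that $g\geq0$. The variable $g(\tau,\beta_u)\I_{\{\tau\leq t\}}=g(\tau,0)\I_{\{\tau\leq t\}}$ is $\cF^\beta_t$-measurable, since $\tau$ is a stopping time. For $Y:=g(\tau,\beta_u)\I_{\{t<\tau\}}$, Theorem \ref{thm:main} gives $\E[Y|\cF^\beta_t]=\E[Y|\beta_t]$. By \eqref{eq:mix}, $m_t$ is the density of $\beta_t$ on $\{t<\tau\}$; in particular, it is finite a.e. For Borel $h\geq0$, \eqref{eq:mix} and \eqref{eq:reg} yield
\begin{align*}
\E[h(\beta_t)Y]&=\int_{\mathbb{R}}h(x)\int_{(t,+\infty)}G(r,x)\,\varphi_t(r,x)\,dF(r)\,dx\\
&=\E\Big[h(\beta_t)\int_{(t,+\infty)}G(r,\beta_t)\,\phi_t(r,\beta_t)\,dF(r)\,\I_{\{t<\tau\}}\Big].
\end{align*}
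Since $\I_{\{t<\tau\}}=\I_{\{\beta_t\neq0\}}$, $\Pb$-a.s., this identifies $\E[Y|\beta_t]$.
\end{proof}

\begin{rem}
This is the formula of \cite[Theorem 5.1]{BBE}, and for $g$ depending only on $r$ it gives \cite[Theorem 4.1]{BBE}. The further equality with $\E[g(\tau,\beta_u)|\beta_t]$ displayed in the former theorem holds on $\{t<\tau\}$, but may fail elsewhere. For instance, take $\tau$ uniform on $(0,1)$, $t=1$ and $g(r,y)=r$: the two conditional expectations are $\tau$ and $1/2$.
\end{rem}

\section{Semimartingale Decomposition}
\noindent Finally we recover \cite[Theorem 7.1]{BBE}. As in that paper, the idea is to project the drift of the bridge onto $\mathbb{F}^\beta$; here the martingale property is checked directly from \eqref{eq:reg}. Put
\[
Z^r_s:=\frac{\beta^r_s}{r-s}\,\I_{\{s<r\}},\qquad Z:=Z^\tau,\qquad
\widehat Z_s:=\int_{(s,+\infty)}\frac{\beta_s}{r-s}\,\phi_s(r,\beta_s)\,dF(r)\,\I_{\{s<\tau\}},
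\]
with $\widehat Z_0:=0$. The process $\widehat Z$ is $\mathbb{F}^\beta$-progressively measurable.

\begin{thm}
For almost every $s$ we have $\widehat Z_s=\E[Z_s|\beta_s]$, $\Pb$-a.s. The process
\[
b_t:=\beta_t+\int_0^t\widehat Z_s\,ds,\quad t\geq0,
\]
is an $\mathbb{F}^\beta$-Brownian motion stopped at $\tau$, that is, a continuous $\mathbb{F}^\beta$-martingale with $\langle b,b\rangle_t=t\wedge\tau$. In particular, $\beta$ is an $\mathbb{F}^\beta$-semimartingale.
\end{thm}
\begin{proof}
We have $\E|\beta^r_s|\leq(s\wedge(r-s)^+)^{1/2}$. By \eqref{eq:mix} it follows that $\beta_t$ is integrable and that
\[
\E\int_0^t|Z_s|\,ds\leq\sup_{r>0}\int_0^{t\wedge r}(r-s)^{-1/2}\,ds\leq2\sqrt t .
\]
Hence $Z_s$ is integrable for almost every $s>0$. For such $s$, Theorems \ref{thm:main} and \ref{thm:bayes} give $\E[Z_s|\beta_s]=\E[Z_s|\cF^\beta_s]=\widehat Z_s$. Thus $\widehat Z$ obeys the same bound as $Z$, and $b$ is adapted, integrable and, outside a null set, continuous.

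Let $0\leq t<u$ and $A\in\cC_t$. For $r>t$, \eqref{eq:reg} shows that $\E[\I_A(\beta^r)\beta^r_s]=c\,(r-s)^+$ for all $s\geq t$, with $c$ not depending on $s$. Therefore
\[
\E\Big[\I_A(\beta^r)\Big(\beta^r_u-\beta^r_t+\int_t^uZ^r_s\,ds\Big)\Big]
=c\,\big((r-u)^+-(r-t)+(u\wedge r-t)\big)=0 .
\]
For $r\leq t$ the left-hand side vanishes trivially. Integrate with respect to $dF(r)$, and use Fubini's theorem to replace $Z_s$ by $\widehat Z_s$. This gives $\E[\I_A(\beta)(b_u-b_t)]=0$, so $b$ is a martingale for $\mathbb{F}^P=\mathbb{F}^\beta$.

For a continuous martingale, the sums of squared increments along the dyadic partitions converge to the bracket, locally uniformly in probability \cite[Ch.~IV, (1.8)]{RY}. Applied to $W$, this shows that these sums for $W_{\cdot\wedge\tau}$ converge to $t\wedge\tau$. Since $\beta_t=W_{t\wedge\tau}-(t\wedge\tau)W_\tau/\tau$, the process $b-W_{\cdot\wedge\tau}$ is continuous and of finite variation. The sums for $b$ thus have the same limit, and $\langle b,b\rangle_t=t\wedge\tau$.
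\end{proof}

\end{document}
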